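\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ctw}{\mathbf{cw}}
\newcommand{\sm}{\setminus}
\newcommand{\core}{R^{\circ}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\begin{document}

\title{\bf\Large Cutwidth obstructions: tight bounds for every edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}
\begin{abstract}
\noindent
An obstruction for cutwidth at most $k$ is a graph of cutwidth larger than $k$ that is minimal with this property under strong immersion. Giannopoulou, Pilipczuk, Raymond, Thilikos, and Wrochna proved that obstructions have size $2^{O(k^3\log k)}$. We determine their maximum size, up to a constant factor in the exponent, for every prescribed edge-connectivity: for all $1\le\lambda\le k$, the largest $\lambda$-edge-connected obstruction has size
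\[ (2\lambda)^{\Theta(k/\lambda)}. \]
Thus the maximum size is $2^{\Theta(k)}$ when the connectivity is unrestricted, it is subexponential exactly when $\lambda\to\infty$, and it is polynomial exactly when $\lambda=\Omega(k)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The width of an ordering of the vertices of a graph is the largest number of edges leaving one of its prefixes, and the \emph{cutwidth} of the graph is the smallest width of an ordering. Its applications are described in the survey of Díaz, Petit, and Serna~\cite{DPS}. Cutwidth cannot increase when we pass to an immersed graph. By a theorem of Robertson and Seymour~\cite{RS}, cutwidth at most $k$ is therefore characterized by finitely many forbidden immersions, and it is natural to ask how large they can be.

Such questions have been studied for several width parameters. Lagergren~\cite{Lag} bounded the size of the excluded minors for pathwidth at most $k$ by $2^{O(k^4)}$. Geelen, Gerards, Robertson, and Whittle~\cite{GGRW} gave an exponential bound for the branch-width of matroids. Kanté, Kim, Kwon, and Oum~\cite{KKKO} obtained doubly exponential bounds for linear rank-width and for the path-width of matroids representable over a fixed finite field. For cutwidth, Govindan and Ramachandramurthi~\cite{GR} constructed obstructions with $\Omega(3^k)$ vertices. The best published upper bound that we know of is $2^{O(k^3\log k)}$, due to Giannopoulou, Pilipczuk, Raymond, Thilikos, and Wrochna~\cite[Theorem~1]{GPRTW}.

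\subsection{Results on obstructions.}

We use the notion of minimality from~\cite[Theorem~1]{GPRTW}. A graph $G$ is a \emph{$k$-obstruction} if its cutwidth exceeds $k$, while every graph that is strongly immersed in $G$ and has fewer vertices or edges has cutwidth at most $k$. The \emph{size} of a graph is its number of vertices plus its number of edges. Let $f(k,\lambda)$ be the maximum size of a $\lambda$-edge-connected $k$-obstruction.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all integers $1\le\lambda\le k$,
\[ (2\lambda)^{k/(16\lambda)}\ \le\ f(k,\lambda)\ \le\ (2\lambda)^{Ck/\lambda}. \]
\end{theorem}

Obstructions are connected, so the case $\lambda=1$ covers all of them and replaces the exponent $k^3\log k$ of~\cite{GPRTW} by $k$. The rest of the range shows that exponential size requires very small cuts, and gives the rate at which the size falls when such cuts are excluded.

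\begin{corollary}\label{cor:main}
Let $1\le\lambda=\lambda(k)\le k$. Then $f(k,\lambda)=2^{o(k)}$ if and only if $\lambda\to\infty$, and $f(k,\lambda)=k^{O(1)}$ if and only if $\lambda=\Omega(k)$. Moreover, the edge-connectivity of a largest $k$-obstruction is bounded by an absolute constant.
\end{corollary}

Multiplying the edges of a graph by $\lambda$ multiplies its cutwidth by $\lambda$, which suggests a growth rate of $2^{\Theta(k/\lambda)}$. Theorem~\ref{thm:main} shows that the base in fact grows polynomially with $\lambda$. The upper bound also applies to obstructions that are minimal under ordinary immersion, since these are $k$-obstructions.

\subsection{Techniques.}

The proofs in~\cite{Lag,GPRTW} find many linked cuts of equal size, assign a type to each of them, and remove the part between two cuts of the same type. As in these papers, we use a linked ordering and replace a part of the graph by edge-disjoint paths. However, a sequence of cut sizes in a range of length $\lambda$ can have length $2^{\Omega(\lambda)}$ without containing two equal terms that have no smaller term between them. We can afford only a polynomial in $\lambda$, so we have to work with cuts that are merely close in size.

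We therefore introduce \emph{pipes}. A pipe is a sequence of well-connected vertex sets in which consecutive sets are joined by about the same number of edges, and each set has about the same cutwidth as the whole sequence. The errors may be a small constant fraction of $\lambda$. In Section~\ref{sec:pipes} we show that a suitably chosen optimum ordering traverses the middle of a pipe in one of two orderly ways. In Section~\ref{sec:short} we deduce that a pipe of length polynomial in $\lambda$ can be shortened without changing the cutwidth, in spite of the errors. In Section~\ref{sec:sizes} we decompose an obstruction recursively. As there are no long pipes, each step produces polynomially many pieces, and each piece gains $\Omega(\lambda)$ in a potential of range $O(k)$. The lower bound is proved in Section~\ref{sec:lower}.

Several ingredients come from earlier work. Our thin orderings follow Gabai's thin position~\cite{Gab}, which was adapted to graphs by Johnson~\cite{Joh}, and the uncrossing argument for them is in the spirit of Thomas~\cite{Tho}. Splitting a set into two sets with smaller boundaries is the idea behind the bound of~\cite{GGRW}. Waiting at a smallest cut between two large ones is the principle of the typical sequences of Bodlaender and Kloks~\cite{BK}.

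\section{Preliminaries}\label{sec:prelims}

For integers $a,b$ we write $[a,b]=\{a,\dots,b\}$.

\paragraph{Graphs.}
Graphs are finite and undirected. Parallel edges are allowed and loops are not. Let $G$ have vertex set $V$. For disjoint $A,B\subseteq V$, let $e(A,B)$ be the number of edges between $A$ and $B$, and let $\delta(A)=e(A,V\sm A)$. We say that $A$ \emph{cuts} the edges counted by $\delta(A)$. For $T\subseteq V$ put $\delta_T(A)=e(A\cap T,T\sm A)$. The set $A$ \emph{splits} $T$ if it meets $T$ but does not contain it. The graph is \emph{$\lambda$-edge-connected} if $\delta(A)\ge\lambda$ whenever $A$ splits $V$. For all $A,B\subseteq V$ we have
\begin{align}
\delta(A\cap B)+\delta(A\cup B)&\le\delta(A)+\delta(B),\label{eq:sub}\\
\delta(A\sm B)+\delta(B\sm A)&=\delta(A)+\delta(B)-2e\bigl(A\cap B,V\sm(A\cup B)\bigr).\label{eq:posi}
\end{align}

\paragraph{Cutwidth.}
Prefixes of an ordering are regarded as sets, including $\emptyset$ and $V$. Reversing an ordering replaces its prefixes by their complements. The cutwidth of $G$ is denoted by $\ctw(G)$.

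A \emph{sweep} from $X_0$ to $X_p$ is a sequence of sets $X_0,\dots,X_p$ with $|X_i\sm X_{i-1}|\le1$ for all $i$. Thus a step adds at most one vertex, but may drop any number of them. An increasing sweep is a \emph{chain}. The \emph{width} of a sweep is $\max_i\delta(X_i)$. The next lemma is the monotonicity argument of Bienstock and Seymour~\cite{BS}.

\begin{lemma}\label{lem:sweep}
If there is a sweep from $\emptyset$ to $V$ of width at most $k$, then $\ctw(G)\le k$.
\end{lemma}

\begin{proof}
Choose such a sweep minimizing $\sum_i\delta(X_i)$ and, subject to this, $\sum_i|X_i|$. Suppose that $X_{j-1}\not\subseteq X_j$. Replacing $X_j$ by $X_{j-1}\cup X_j$ gives a sweep, so $\delta(X_{j-1}\cup X_j)\ge\delta(X_j)$. By~\eqref{eq:sub}, $\delta(X_{j-1}\cap X_j)\le\delta(X_{j-1})$. Replacing $X_{j-1}$ by $X_{j-1}\cap X_j$ now contradicts our choice. Hence the sweep is a chain, and it defines an ordering.
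\end{proof}

We also use the existence of \emph{linked} orderings, in the following form.

\begin{lemma}[{\cite{GGW,KK}; see \cite[Section~4]{GPRTW}}]\label{lem:linked}
Every graph has an ordering of optimum width whose prefixes $V_0\subset V_1\subset\cdots$ satisfy $\delta(X)\ge\min_{i\le x\le j}\delta(V_x)$ whenever $V_i\subseteq X\subseteq V_j$.
\end{lemma}

\paragraph{Immersions and obstructions.}
An \emph{immersion} of $H$ in $G$ maps the vertices of $H$ injectively to \emph{branch vertices} of $G$, and the edges of $H$ to edge-disjoint paths between the corresponding branch vertices. It is \emph{strong} if no path has a branch vertex in its interior. In either case $\ctw(H)\le\ctw(G)$. Deleting an edge lowers the cutwidth by at most one, so every $k$-obstruction has cutwidth $k+1$.

\section{Pipes and thin orderings}\label{sec:pipes}

Throughout this section and the next, $\lambda$ is a positive integer. Given disjoint nonempty vertex sets $R_1,\dots,R_n$, we write $R$ for their union and $R[a,b]=R_a\cup\dots\cup R_b$. The sets $R_{<i}$, $R_{\le i}$, $R_{>i}$, and $R_{\ge i}$ are defined similarly. We put $g=\delta_R$ and $\delta_i=\delta_{R_i}$.

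\begin{definition}[pipe]\label{def:pipe}
The sequence $R_1,\dots,R_n$, where $n\ge10$, is an \emph{$\eta$-pipe} in $G$ if there are real numbers $q\ge\lambda/3$ and $h$ such that the following hold for all applicable $i$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} We have $|e(R_i,R_{i+1})-q|\le\eta$, \ $e(R_{<i},R_{>i})\le\eta$, and $e(R[2,n-1],V\sm R)\le\eta$.
\item\label{P2} Every partition $(A,B)$ of $R_i$ into nonempty sets satisfies $e(A,B)\ge\lambda/3$ and
\[ e(A,B)\ge\min\{e(A,V\sm R_i),\,e(B,V\sm R_i)\}-\eta. \]
\item\label{P3} We have $\ctw(G[R])\le h$ and $\ctw(G[R_i])\ge h-\eta$.
\end{enumerate}
The sets $R_i$ are the \emph{rings} of the pipe, and $\core=R[5,n-4]$ is its \emph{core}.
\end{definition}

We always assume that $\eta/\lambda$ is at most a sufficiently small absolute constant. We write $a\lesssim b$ for $a\le b+O(\eta)$ with an absolute implied constant, and $a\approx b$ for $a\lesssim b\lesssim a$. Only finitely many implied constants occur, so we may assume that every error term $O(\eta)$ is less than $\lambda/100$.

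Fix an $\eta$-pipe. The following is immediate from~\ref{P1} and~\ref{P2}.

\begin{observation}\label{obs:basic}
If $P$ splits $R[a,b]$, then $\delta_{R[a,b]}(P)\ge\lambda/4$. If $2\le a\le b\le n-1$, then all but $O(\eta)$ of the edges leaving $R[a,b]$ join $R_a$ to $R_{a-1}$ or $R_b$ to $R_{b+1}$, and so $\delta(R[a,b])\approx2q$. For $1\le i<n$ we have $g(R_{\le i})\approx q$.
\end{observation}

In particular $h\ge\lambda/4$, so a set $P$ with $\delta_i(P)\ge h-\eta$ splits $R_i$. By~\ref{P3}, every ordering has such a prefix $P$ for each $i$.

Given $P\subseteq V$, call $R_i$ \emph{dark} if $e(R_i\cap P,V\sm R_i)\ge e(R_i\sm P,V\sm R_i)$, and \emph{light} otherwise. These are the two \emph{shades}. A ring contained in $P$ is dark, and a ring avoided by $P$ is light. The \emph{minority} of $R_i$ is $R_i\sm P$ if $R_i$ is dark, and $R_i\cap P$ if it is light. By~\ref{P2},
\begin{equation}\label{eq:minority}
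\text{at most $\delta_i(P)+\eta$ edges join the minority of $R_i$ to $V\sm R_i$.}
\end{equation}

\begin{lemma}\label{lem:shade}
If $R_i$ and $R_{i+1}$ have different shades for $P$, then $\delta_{R[i,i+1]}(P)\gtrsim q$. Consequently, every set $Y$ with $R_1\subseteq Y\subseteq R_{<n}$ satisfies $g(Y)\gtrsim q$. If in addition $g(Y)\le q+\lambda/10$, then $R_{<i}\subseteq Y\subseteq R_{\le i+1}$ for some $i$.
\end{lemma}

\begin{proof}
Every edge between the two rings is cut by $P$ or has an end in a minority, so the first statement follows from~\eqref{eq:minority}. For $Y$, the ring $R_1$ is dark and $R_n$ is light, so some $R_i$ and $R_{i+1}$ have different shades. If $g(Y)\le q+\lambda/10$, then $Y$ cuts fewer than $\lambda/4$ edges of $G[R]$ outside $R[i,i+1]$. Hence it splits neither $R_{<i}$ nor $R_{>i+1}$.
\end{proof}

\begin{lemma}\label{lem:standard}
There is an ordering of $G[R]$ of width at most $h$ that has, for each $1<i<n$, a prefix $P_i$ with $R_{<i}\subseteq P_i\subseteq R_{\le i}$. Moreover, for $3\le a\le b\le n-2$ there is a chain from $R_{<a}$ to $R_{\le b}$ all of whose terms $Z$ satisfy $g(Z)\lesssim h$.
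\end{lemma}

\begin{proof}
Take an optimum ordering of $G[R]$, and for every $i$ a prefix $P_i$ with $\delta_i(P_i)\ge h-\eta$. This prefix cuts at most $\eta$ other edges of $G[R]$. So it splits $R_i$, but neither $R_{<i}$ nor $R_{>i}$. After reversing the ordering if necessary, $P_1\subset P_n$. Then $P_1$ avoids $R_{>1}$ and $P_n$ contains $R_{<n}$. For $1<i<n$ it follows that $P_1\subset P_i\subset P_n$, and hence that $R_{<i}\subseteq P_i\subseteq R_{\le i}$.

For the chain, take the sets $(P\cup R_{<a})\cap R_{\le b}$, where $P$ runs through the prefixes from $P_2$ to $P_{n-1}$. By~\eqref{eq:sub} and Lemma~\ref{lem:shade},
\[ g(P\cup R_{<a})\le g(P)+g(R_{<a})-g(P\cap R_{<a})\lesssim h. \]
In the same way, intersecting with $R_{\le b}$ increases $g$ by at most $O(\eta)$.
\end{proof}

We now choose the orderings of the whole graph with which we shall work. An ordering is \emph{thin} if it minimizes the sum of $(|V|+2)^{\delta(P)}$ over its prefixes $P$. A thin ordering has optimum width, and its reverse is thin. None of its prefixes can be bypassed, in the following sense.

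\begin{lemma}\label{lem:thin}
Let $P$ be a prefix of a thin ordering, and let $A\subseteq P\subseteq B$. Then every chain from $A$ to $B$ has width at least $\delta(P)$.
\end{lemma}

\begin{proof}
Suppose that some chain from $A$ to $B$ has smaller width. Let $P^-$ minimize $\delta$ among the sets between $A$ and $P$, and let $P^+$ minimize $\delta$ among those between $P$ and $B$. By~\eqref{eq:sub}, replacing each term $X$ by $(X\cup P^-)\cap P^+$ does not increase its value. This gives a chain from $P^-$ to $P^+$ of width less than $\delta(P)$. Similarly, $\delta(Q\cap P^-)\le\delta(Q)$ for every prefix $Q\subsetneq P$, and $\delta(Q\cup P^+)\le\delta(Q)$ for every prefix $Q\supsetneq P$.

Together these sets form a chain from $\emptyset$ to $V$. After repetitions are removed, the term of $P$ in the sum defining thinness has been replaced by at most $|V|+1$ terms with smaller exponents, and no other term has grown. This is a contradiction.
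\end{proof}

\begin{lemma}\label{lem:load}
Let $P$ be a prefix of a thin ordering, let $3\le a<b\le n-2$, and put $T=R[a,b]$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta_T(P)\lesssim h+q+\delta_b(P)$, and
\item $\delta_T(P)\lesssim h+\delta_a(P)+\delta_b(P)$ if $R_a$ and $R_b$ have different shades.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume that $R_b$ is light; the other case is symmetric under reversing the ordering. Let $\alpha=e(R_{a-1}\sm P,R_a\sm P)$ and $\beta=e(R_b\cap P,R_{b+1}\cap P)$. For each term $Z$ of the chain from Lemma~\ref{lem:standard}, put $\widehat Z=(P\sm T)\cup(Z\cap T)$.

Consider an edge cut by $\widehat Z$. If it has no end in $T$, then it is cut by $P$. If it has both ends in $T$, then it is cut by $Z$. Suppose that it joins $R_{a-1}$ to $R_a$. If its end in $R_{a-1}$ belongs to $P$, then it is cut by $Z$; otherwise it is cut by $P$ or counted by $\alpha$. Likewise, if it joins $R_b$ to $R_{b+1}$, then it is cut by $Z$, cut by $P$, or counted by $\beta$. There are only $O(\eta)$ other edges. Hence
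\[ \delta(\widehat Z)\lesssim\delta(P)-\delta_T(P)+h+\alpha+\beta. \]
The sets $\widehat Z$ form a chain from $P\sm T$ to $P\cup T$, so Lemma~\ref{lem:thin} gives $\delta_T(P)\lesssim h+\alpha+\beta$. We have $\alpha\lesssim q$. By~\eqref{eq:minority}, $\beta\lesssim\delta_b(P)$, and $\alpha\lesssim\delta_a(P)$ if $R_a$ is dark.
\end{proof}

Let $B\subseteq[5,n-4]$ be an interval with $|B|\ge5$. A set is a \emph{$B$-block} if it contains every ring with index in $B$ and avoids every ring of the core whose index is at distance more than $2$ from $B$. A set is \emph{tidy} if it or its complement is a $B$-block for some $B$.

\begin{lemma}\label{lem:tidy}
In a thin ordering, all but at most $30$ rings of the core are split by some tidy prefix.
\end{lemma}

\begin{proof}
For each $i\in[5,n-4]$, fix a prefix $P_i$ with $\delta_i(P_i)\ge h-\eta$. Let $J=[4,n-3]$. Lemma~\ref{lem:load}(a), applied to $[3,n-2]$, gives
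\begin{equation}\label{eq:spare}
\delta_{R[4,n-3]}(P_i)-\delta_i(P_i)\lesssim q.
\end{equation}
Call $i$ \emph{balanced} if, for $P_i$, each shade occurs on at least ten rings with index in $J$. The lemma follows from the next two claims.

\begin{claim}
At most $30$ indices are not balanced.
\end{claim}

\begin{proof}
We first show that $\delta(U)\gtrsim q/2$ whenever $P_i\cap R_i\subseteq U\subseteq R_i$. Let $Z$ run through the chain from $R_{<i}$ to $R_{\le i}$ given by Lemma~\ref{lem:standard}. We have
\begin{align*}
\delta(P_i\sm R_i)&\le\delta(P_i)-\delta_i(P_i)+\delta(U)\lesssim\delta(P_i)-h+\delta(U),\\
\delta(Z\cap U)&\lesssim g(Z)+g(U)-g(Z\cup U)\lesssim h+\delta(U)-q.
\end{align*}
The sets $(P_i\sm R_i)\cup(Z\cap U)$ form a chain from a subset of $P_i$ to a superset of $P_i$. Adding the two estimates and applying Lemma~\ref{lem:thin}, we get $2\delta(U)\gtrsim q$.

Consider the indices $i$ for which $P_i$ has fewer than ten dark rings in $J$. Among them choose $j$ with $P_j$ largest. If $i\ne j$ is another such index and $R_i$ is light for $P_j$, then~\eqref{eq:minority} gives $q/2\lesssim\delta(P_j\cap R_i)\lesssim2\delta_i(P_j)$. By~\eqref{eq:spare}, this happens for at most four indices $i$. Thus there are at most $1+9+4$ indices under consideration. The count for fewer than ten light rings is symmetric.
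\cqed\end{proof}

\begin{claim}
If $i$ is balanced, then $P_i$ is tidy.
\end{claim}

\begin{proof}
Suppose first that $R_j$ and $R_{j+1}$ have different shades for some $j,j+1\in J\sm\{i\}$. Removing $\{i\}$ and $\{j,j+1\}$ from $J$ leaves three intervals $J_1,J_2,J_3$ in this order, some possibly empty. By Lemma~\ref{lem:shade} and~\eqref{eq:spare}, $P_i$ splits none of the three corresponding unions of rings. If $J_1$ and $J_3$ were nonempty and had different shades, then Lemma~\ref{lem:load}(b), applied to $J$, would give $h+q\lesssim h$. So $J_1\cup J_3$ has only one shade. As $i$ is balanced, $J_2$ has the other shade and at least seven elements. We take $B=J_2$.

Otherwise, $[4,i-1]$ and $[i+1,n-3]$ have one shade each. As $i$ is balanced, these shades differ and both intervals have at least nine elements. By Lemma~\ref{lem:load}(b), $P_i$ splits neither $R[5,i-1]$ nor $R[i+1,n-4]$. We take $B=[5,i-1]$.
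\cqed\end{proof}
\end{proof}

A set $Z$ is a \emph{$w$-front} if $R_{\le i}\subseteq Z\subseteq R_{\le i+w}$ for some $i$. We can now describe how a thin ordering traverses the middle of a pipe. Either one front moves across it, or two fronts move away from a place inside it.

\begin{lemma}\label{lem:modes}
Let $s<s'<t'<t$ be indices such that $s$, $s'-s$, $t-t'$, and $n-t$ are at least $100$. Every thin ordering, or its reverse, has consecutive prefixes $P_0\subset\dots\subset P_z$ satisfying one of the following.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{I} The sets $Z_j=R_{<s}\cup(P_j\cap R[s,t])$ are $40$-fronts, $Z_0\subseteq R_{<s'}$, and $Z_z\supseteq R_{\le t'}$.
\item\label{II} Put $N_j=P_j\cap\core$. For some $m\in[s,t]$ we have $R_m\subseteq N_0\subseteq R[s-2,t+2]$, and the sets $Z_j=R_{\le m}\sm N_j$ and $Y_j=R_{\le m}\cup N_j$ are $40$-fronts. Moreover, $N_z$ meets $R_{\le50}$ or $R_{>n-50}$.
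\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some prefix, or its complement, is a $B_0$-block with $B_0\subseteq[s,t]$. After reversing the ordering if necessary, this block is a prefix $Q_0$. Choose $m$ with $[m-2,m+2]\subseteq B_0$, and let $Q_0\subset Q_1\subset\cdots$ be all tidy prefixes containing $Q_0$.

Assume that $Q_p$ is an $[a,b]$-block with $m\in[a,b]\subseteq[45,n-44]$. By Lemma~\ref{lem:tidy}, the prefix $Q_{p+1}$ exists, and it contains at most $30$ rings of the core that $Q_p$ avoids. If its complement were a $B$-block, then $B$ would lie on one side of $[a,b]$, and $Q_{p+1}$ would contain more than $30$ such rings on the other side. So $Q_{p+1}$ itself is a $B$-block. Since it contains $R[m-2,m+2]$, we have $m\in B$. Also $B\subseteq[a-32,b+32]$. Hence every prefix $P$ between $Q_p$ and $Q_{p+1}$ satisfies
\[ R[a,b]\subseteq P\cap\core\subseteq R[a-34,b+34]. \]
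Continuing until the interval is no longer contained in $[45,n-44]$, we obtain~\ref{II}.

Now suppose that there is no such $B_0$. Let $i_0<\dots<i_p$ be the indices $i\in[s'-40,t'+40]$ for which $R_i$ is split by some tidy prefix $Q_i$. By Lemma~\ref{lem:tidy}, consecutive indices differ by at most $31$, and $i_0\le s'-10$ and $i_p\ge t'+10$. The interval witnessing that $Q_i$ is tidy is at distance $1$ or $2$ from $i$ and is not contained in $[s,t]$. Therefore $Q_i$ contains one of $R[s,i-2]$ and $R[i+2,t]$, and avoids the other. Prefixes are nested, so after a reversal we may assume that each $Q_i$ contains the first of these sets. Every prefix between $Q_{i_0}$ and $Q_{i_p}$ lies between $Q_{i_j}$ and $Q_{i_{j+1}}$ for some $j$. These prefixes satisfy~\ref{I}.
\end{proof}

\section{Shortening a long pipe}\label{sec:short}

This section is devoted to the main step of the upper bound.

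\begin{theorem}\label{thm:pipe}
There are absolute constants $\varepsilon>0$ and $C_0$ such that, for all $k$ and $\lambda$, every $\varepsilon\lambda$-pipe in a $k$-obstruction has at most $(2\lambda)^{C_0}$ rings.
\end{theorem}

Suppose that a $k$-obstruction $G$ has an $\eta$-pipe with $\eta=\varepsilon\lambda$ and $n>(2\lambda)^{C_0}$ rings. We shall remove one ring, take a thin ordering of the smaller graph, and turn it into a sweep of $G$ of width at most $k$.

\subsection{Choosing a ring}

Put $c=41$. From now on, a \emph{front} is a $c$-front. For $c<i\le n-c$, a \emph{passage through $i$} is a chain $X_0\subseteq\dots\subseteq X_p$ with
\[ R_{\le i-c}\subseteq X_0\subseteq R_{<i}\qquad\text{and}\qquad R_{\le i}\subseteq X_p\subseteq R_{<i+c}. \]
Let $h_i$ be the minimum of $\max_jg(X_j)$ over all passages through $i$, and call a passage attaining it \emph{optimal}. By~\ref{P3} and Lemma~\ref{lem:standard}, $h-\eta\le h_i\le h$. So the integers $h_i$ take at most $\lambda$ values.

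Passages through consecutive indices can be concatenated into a sweep. Also, every chain of fronts from a subset of $R_{<i}$ to a superset of $R_{\le i}$ contains a passage through $i$: take its part from the last term contained in $R_{<i}$ to the first term containing $R_{\le i}$.

Call an interval $[a,b]$ \emph{dominated} if $h_i\le\min\{h_a,h_b\}$ for all $a<i<b$.

\begin{observation}\label{obs:select}
Let $[a,b]\subseteq[200,n-200]$ have $p$ elements. It contains a dominated interval with at least $p/(3\lambda)-O(1)$ elements. It also contains an interval with at least that many elements whose rings have no neighbours outside $R[a,b]$.
\end{observation}

\begin{proof}
Let $i_0$ maximize $h_i$ on $[a,b]$. By symmetry, assume that $b-i_0\ge(p-1)/2$. While $i_j<b$, let $i_{j+1}$ be the last index maximizing $h_i$ on $[i_j+1,b]$. The values $h_{i_1},h_{i_2},\dots$ strictly decrease, so we reach $b$ in at most $\lambda$ steps. Each $[i_j,i_{j+1}]$ is dominated, which proves the first statement. For the second, by Observation~\ref{obs:basic} fewer than $\lambda$ edges join $R[a+1,b-1]$ to $V\sm R[a,b]$.
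\end{proof}

We make six nested choices. Each passes from an interval with $p$ elements to one with at least $p/(3\lambda)-O(1)$ elements, so all of them are possible when $C_0$ is large enough.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Choose an interval $I\subseteq[200,n-200]$ whose rings have no neighbours outside $\core$.
\item\label{S2} Choose a dominated interval $[l,r]$ with $[l-c,r+c]\subseteq I$. Put $l'=l+10c$ and $r'=r-10c$.
\item\label{S3} Choose an interval $[s,t]\subseteq[l',r']$ on which both of the following functions are constant:
\begin{align*}
\rho^+(y)&=\min\{\delta(U): R[l',y]\subseteq U\subseteq R[l',r']\},\\
\rho^-(y)&=\min\{\delta(U): R[y,r']\subseteq U\subseteq R[l',r']\}.
\end{align*}
\item\label{S4} Choose $[s',t']\subseteq[s+100,t-100]$ such that $R[s',t']$ has no neighbours outside $R[s,t]$.
\item\label{S5} Choose a dominated interval $[\bar l,\bar r]$ with $[\bar l-c,\bar r+c]\subseteq[s',t']$. Put $u=\bar l+10c$ and $v=\bar r-10c$.
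\item\label{S6} Choose $x$ such that $R_x$ and all its neighbours lie in $R[u+c,v-c]$.
\end{enumerate}
Only~\ref{S3} is not covered by Observation~\ref{obs:select}. If $R_{l'}\subseteq U\subseteq R[l',r']$ and $Y=R_{<l'}\cup U$, then~\ref{S1} and~\eqref{eq:posi}, applied in $G[R]$, give
\begin{equation}\label{eq:rank}
\delta(U)=g(Y)+g(R_{<l'})-2e(R_{<l'},R\sm Y)\approx g(Y)+q.
\end{equation}
Hence $\rho^+\approx2q$ by Lemma~\ref{lem:shade} and Observation~\ref{obs:basic}, and symmetrically $\rho^-\approx2q$. Both functions are thus monotone with at most $\lambda$ values, which justifies~\ref{S3}.

\subsection{Removing the ring}

Let $M$ minimize $g$ among the sets between $R_{<u}$ and $R_{\le v}$. Then $g(M)\approx q$. By Menger's theorem, $G[R]$ contains $g(M)$ edge-disjoint paths from $R_{<u}$ to $R_{>v}$. Obtain $G'$ from $G$ by deleting $R_x$ and adding, for each visit of one of these paths to $R_x$, an edge between the vertices just before and just after the visit. The graph $G'$ is strongly immersed in $G$ and has fewer vertices, so $\ctw(G')\le k$.

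\begin{lemma}\label{lem:inherit}
The rings other than $R_x$ form an $O(\eta)$-pipe in $G'$, with the same $q$ and $h$.
\end{lemma}

\begin{proof}
Every path crosses the cuts of $G[R]$ defined by $R_{<x}$ and $R_{\le x}$. Each of these cuts has at most $g(M)+O(\eta)$ edges, and all but $O(\eta)$ of them join consecutive rings. So all but $O(\eta)$ paths cross each of the two cuts exactly once, along such an edge, and give a new edge between $R_{x-1}$ and $R_{x+1}$. The total number of new edges is at most $\delta(R_x)/2\lesssim q$. This proves~\ref{P1}. The graph induced by a ring can only gain edges, and no vertex gains edges leaving its ring. Moreover, $G'[R\sm R_x]$ is immersed in $G[R]$. This gives~\ref{P2} and~\ref{P3}.
\end{proof}

We write $\delta'$ and $g'$ for the cut functions of $G'$ and $G'[R\sm R_x]$. We keep the original indices, treating $R_x$ as empty in $G'$. Then the $40$-fronts of the new pipe are fronts. The paths survive in $G'$, so
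\begin{equation}\label{eq:flow}
g'(Z)\ge g(M)\qquad\text{whenever $Z\subseteq V(G')$ and $R_{<u}\subseteq Z\subseteq R_{\le v}$.}
\end{equation}

A subset of $V(G')$ is \emph{neutral} if it contains all or none of the neighbours of $R_x$. We regard it as a subset of $V(G)$ by adding $R_x$ in the first case. This does not change the number of edges that it cuts. A front not containing $R_{<u}$ is contained in $R_{<u+c}$, and a front not contained in $R_{\le v}$ contains $R_{\le v-c}$. So, by~\ref{S6}, every front to which~\eqref{eq:flow} does not apply is neutral.

Fix a thin ordering of $G'$. It has width at most $k$. After a possible reversal, it has prefixes $P_0\subset\dots\subset P_z$ as in Lemma~\ref{lem:modes}. We treat the two outcomes separately.

\subsection{One front}

\begin{lemma}\label{lem:one}
If outcome~\ref{I} holds, then $\ctw(G)\le k$.
\end{lemma}

\begin{proof}
Let $a$ be the last index with $Z_a\not\supseteq R_{<u}$, and let $b$ be the first index with $Z_b\not\subseteq R_{\le v}$. The sets $Z_j$ form a chain of fronts, so $a<b$ and
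\[ R_{<u-2c}\subseteq Z_a\subseteq Z_b\subseteq R_{\le v+2c}. \]
All prefixes contained in $P_a$ or containing $P_b$ are neutral.

Put $h^*=\min\{h_{\bar l},h_{\bar r}\}$. The chain $Z_0,\dots,Z_a$ contains a passage through $\bar l$, and $Z_b,\dots,Z_z$ contains a passage through $\bar r$. So there is a last index $j_1\le a$ with $g(Z_{j_1})\ge h^*$, and a first index $j_2\ge b$ with $g(Z_{j_2})\ge h^*$. By~\ref{S5}, $R_{<s'}\subseteq Z_{j_1}\subseteq Z_{j_2}\subseteq R_{\le t'}$.

Let $\Pi$ be the concatenation of optimal passages through $u-2c,\dots,v+2c$. Then
\[ \Sigma=(Z_{j_1},\dots,Z_a,\ \Pi,\ M,\ \Pi,\ Z_b,\dots,Z_{j_2}) \]
is a sweep in $G$ whose terms lie between $R_{<s'}$ and $R_{\le t'}$. We have $g(M)\le h_x\le h^*$, since a passage through $x$ lies between $R_{<u}$ and $R_{\le v}$. Hence all terms of $\Sigma$, except possibly the first and the last, have $g\le h^*$. Let $Z^*$ be a term of $\Sigma$ minimizing $g$. By~\eqref{eq:flow},
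\begin{equation}\label{eq:wait}
g(Z^*)\le g'(Z_j)\qquad\text{for all }j\in[j_1,j_2].
\end{equation}

For a term $Z$ of $\Sigma$ and $j\in[j_1,j_2]$, put $P_j[Z]=(P_j\sm R[s',t'])\cup(Z\cap R[s',t'])$. On $R[s,t]$, the set $P_j[Z]$ agrees with $Z$, and $P_j$ agrees with $Z_j$. By~\ref{S4}, every edge of $G$ or $G'$ with an end in $R[s',t']$ has both ends in $R[s,t]$. The other edges are the same in both graphs. Therefore
\[ \delta(P_j[Z])=\delta'(P_j)-g'(Z_j)+g(Z), \]
and this is at most $k$ whenever $g(Z)\le g'(Z_j)$.

We now sweep $G$. Follow the ordering up to $P_{j_1}$. Continue with the sets $P_{j_1}[Z]$, where $Z$ runs through $\Sigma$ up to $Z^*$. Then use $P_j[Z^*]$ for $j=j_1,\dots,j_2$, followed by $P_{j_2}[Z]$ for the remaining terms $Z$ of $\Sigma$. Finally, follow the ordering from $P_{j_2}$ to its end. By~\eqref{eq:wait} and the choice of $j_1,j_2$, this sweep has width at most $k$. Lemma~\ref{lem:sweep} completes the proof.
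\end{proof}

\subsection{Two fronts}

In the second outcome, we rebuild the set between the two fronts at a moment when one of them cuts many edges.

\begin{lemma}\label{lem:two}
If outcome~\ref{II} holds, then $\ctw(G)\le k$.
\end{lemma}

\begin{proof}
The fronts $Z_j$ decrease and the fronts $Y_j$ increase. Eventually $Z_j\subseteq R_{<l}$ or $Y_j\supseteq R_{\le r}$, and we truncate the sequence at the first such index. Then every $N_j$ lies in $R[l-c,r+c]$. By~\ref{S1}, no edge joins $N_j$ to the set $O_j=P_j\sm\core$.

Let $\mu$ be the maximum of $g$ over those $Z_j$ that are contained in $R_{<l+3c}$ and those $Y_j$ that contain $R_{\le r-3c}$. These fronts are neutral, and they include a passage through $l$ or through $r$. Thus $\mu\ge\min\{h_l,h_r\}$. Our definitions and choices are symmetric under reversing the order of the rings and complementing the fronts in $R$. So we may fix an index $j$ with
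\[ Z_j\subseteq R_{<l+3c}\qquad\text{and}\qquad g(Z_j)=\mu. \]
By~\ref{S3}, there is a set $U$ with $R[l',t]\subseteq U\subseteq R[l',r']$ and $\delta(U)=\rho^+(s)$. It contains $R_x$ and all its neighbours.

\begin{claim}\label{clm:absorb}
If $R[l',s]\subseteq X\subseteq V(G')$, then $\delta(X\cup U)\le\delta'(X)$.
\end{claim}

\begin{proof}
By~\eqref{eq:sub} in $G'$, it suffices to prove $\delta'(A)\ge\delta(U)$ for $A=X\cap U$. Suppose not, and put $Y=R_{<l'}\cup A$. As in~\eqref{eq:rank},
\[ \delta'(A)=g'(Y)+g(R_{<l'})-2e(R_{<l'},R\sm Y). \]
Since $\delta'(A)<\delta(U)\lesssim2q$, we get $g'(Y)\lesssim q$. So $Y$ is a front by Lemma~\ref{lem:shade}. If $Y$ is neutral, then so is $A$, and $\delta'(A)=\delta(A)\ge\rho^+(s)$. Otherwise $R_{<u}\subseteq Y\subseteq R_{\le v}$. By~\ref{S4}, no edge joins $R_{<l'}$ to $R[u,v]$, so $e(R_{<l'},R\sm Y)=e(R_{<l'},R\sm M)$. Now~\eqref{eq:flow} and~\eqref{eq:rank} give $\delta'(A)\ge\delta(M\sm R_{<l'})\ge\rho^+(s)$. Both cases are contradictory.
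\cqed\end{proof}

Put $Y^*=Y_j\cup U$ and $N^*=N_j\cup U=Y^*\sm Z_j$. Since $N_j\supseteq R[l',s]$, Claim~\ref{clm:absorb} gives
\begin{equation}\label{eq:budget}
\delta(O_j)+\delta(N^*)\le\delta(O_j)+\delta'(N_j)=\delta'(P_j)\le k.
\end{equation}

\begin{claim}\label{clm:rebuild}
In $G$ there is a sweep of width at most $\delta(N^*)$ from $\emptyset$ to a superset of $N^*\sm R_{<l+5c}$.
\end{claim}

\begin{proof}
Let $\Sigma$ be the concatenation of optimal passages through $l+5c,\dots,r-2c$. If $Y_j\not\subseteq R_{\le r-2c}$, append $Y_i,\dots,Y_j$, where $i$ is the last index with $Y_i\subseteq R_{\le r-2c}$. The appended fronts contain $R_{\le r-3c}$. Thus $\Sigma$ is a sweep from a subset of $R_{<l+5c}$ to a superset of $Y^*$. By~\ref{S2} and the definition of $\mu$, each of its terms $Z$ satisfies $g(Z)\le\mu$. Each term also contains $Z_j$.

We apply~\eqref{eq:posi} in $G[R]$. First,
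\[ g(N^*)=g(Y^*)+\mu-2e(Z_j,R\sm Y^*)\ge g(Y^*)+\mu-2\eta. \]
If a term $Z$ is contained in $Y^*$, then
\[ g(Y^*\sm Z)=g(Y^*)+g(Z)-2e(Z,R\sm Y^*)\le g(N^*). \]
Otherwise $g(Z\sm Y^*)\ge\lambda/4$ by Observation~\ref{obs:basic}, and so
\[ g(Y^*\sm Z)\le g(Y^*)+\mu-\lambda/4\le g(N^*). \]
By~\ref{S1}, $g$ and $\delta$ agree on subsets of $N^*$. The sets $Y^*\sm Z$, listed in reverse order, form the required sweep.
\cqed\end{proof}

Let $j'\le j$ be the first index with $N_{j'}\supseteq R[l',s]$. Then $N_{j'}$ avoids $R_{\le l'-c}$. This is clear if $j'=0$. Otherwise, the vertex added in step $j'$ lies in $R[l',s]$ and belongs to the front $Z_{j'-1}$, which therefore contains $R_{\le l'-c}$. It follows that
\begin{equation}\label{eq:join}
P_{j'}\cup U\subseteq O_j\cup(N^*\sm R_{<l+5c}).
\end{equation}

We sweep $G$ in three stages. First use the sets $P\sm N_j$ for all prefixes $P\subseteq P_j$. Their values are at most $k$, because no edge joins $O_j$ to $N_j$. Next, add $O_j$ to every term of the sweep from Claim~\ref{clm:rebuild}. These values are at most $k$ by~\eqref{eq:budget}. By~\eqref{eq:join}, we may then drop to $P_{j'}\cup U$ and continue with $P\cup U$ for all later prefixes $P$. These values are at most $k$ by Claim~\ref{clm:absorb}. Lemma~\ref{lem:sweep} gives $\ctw(G)\le k$.
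\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pipe}]
By Lemmas~\ref{lem:one} and~\ref{lem:two}, both outcomes contradict $\ctw(G)>k$.
\end{proof}

\section{Obstruction sizes and linked orderings}\label{sec:sizes}

Let $G$ be a $\lambda$-edge-connected $k$-obstruction. Let $V_0\subset V_1\subset\dots\subset V_{|V|}$ be the prefixes of the ordering from Lemma~\ref{lem:linked}, and put $w_x=\delta(V_x)\le k+1$. For $W\subseteq V$, write $W(x,y]=W\cap(V_y\sm V_x)$. Let $\varepsilon$ and $C_0$ be as in Theorem~\ref{thm:pipe}, and put $\theta=\varepsilon\lambda/10$.

\begin{definition}
A set $W$ has \emph{type} $(h,\mu,\sigma)\in\mathbb R^3$ if there are $a<b$ with $W\subseteq V_b\sm V_a$ such that
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $\ctw(G[W])\le h$,
\item $w_x\ge\mu$ for all $a<x<b$, and
\item\label{T3} $\delta(W(x,y])\le w_x+w_y-\sigma$ for all $a<x<y<b$.
\end{enumerate}
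The \emph{potential} of this type is $\mu+\sigma-h$.
\end{definition}

\begin{lemma}\label{lem:cover}
A set with a type of potential $\pi$ is the union of at most $3(2\lambda)^{C_0}+4$ sets, each of which is empty or has a type of potential $\pi+\theta$.
\end{lemma}

\begin{proof}
Let $W$ have type $(h,\mu,\sigma)$, witnessed by $a<b$, and put $d=2\mu-\sigma$. Call a set \emph{good} if it is empty or has a type of potential $\pi+\theta$. Call a position $x$ \emph{low} if $a<x<b$ and $w_x\le\mu+\theta$.

If $a<x\le x'<y'\le y<b$ and $A\subseteq V_y\sm V_x$, then
\begin{equation}\label{eq:trim}
\delta(A(x',y'])\le\delta(A)+(w_{x'}-\mu)+(w_{y'}-\mu).
\end{equation}
Indeed, put $A_1=A\cap V_{y'}$. By linkedness, $\delta(A\cup V_{y'})\ge\mu$ and $\delta(V_{x'}\sm A_1)\ge\mu$. Hence~\eqref{eq:sub} gives $\delta(A_1)\le\delta(A)+w_{y'}-\mu$, and~\eqref{eq:posi} gives $\delta(A_1\sm V_{x'})\le\delta(A_1)+w_{x'}-\mu$.

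Let $a\le x<y\le b$. The following sets are good, with types witnessed by $x<y$.
\begin{enumerate}[label=(\roman*)]
\item If no low position lies strictly between $x$ and $y$, then $W(x,y]$ has type $(h,\mu+\theta,\sigma)$.
\item If $\ctw(G[W(x,y]])\le h-\theta$, then $W(x,y]$ has type $(h-\theta,\mu,\sigma)$.
\item If $a<x<y<b$, then by~\eqref{eq:trim} every $A\subseteq W(x,y]$ with $\delta(A)\le d-\theta$ has type $(h,\mu,\sigma+\theta)$.
\end{enumerate}

By~(i), we may assume that there is a low position. Let $x_0$ be the first one. Given $x_{i-1}$, let $x_i$ be the first later low position such that $R_i=W(x_{i-1},x_i]$ is not the union of two good sets. Suppose that this process stops at $x_n$. By~(i) and the choice of $x_i$, each $R_i$ is the union of three good sets. The same holds for $W(x_n,b]$, and $W(a,x_0]$ is good. So $W$ is the union of $3n+4$ good sets. We may assume that $n\ge10$. By Theorem~\ref{thm:pipe}, it remains to show that $R_1,\dots,R_n$ is a $10\theta$-pipe.

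By~(iii), $\delta(R_i)>d-\theta$. Together with~\eqref{eq:trim} and~\ref{T3}, this yields
\[ d-3\theta\le\delta(R[i,j])\le d+2\theta\qquad\text{for all }i\le j. \]
Put $q=d/2$. Since $\delta(R_1)\ge\lambda$, we have $q\ge\lambda/3$. For disjoint sets, $2e(A,B)=\delta(A)+\delta(B)-\delta(A\cup B)$. Hence the number of edges between $R[i,j]$ and $R[j+1,j']$ differs from $q$ by at most $4\theta$. In particular,
\[ e(R_{<i},R_{>i})=e(R_{<i},R_{\ge i})-e(R_{<i},R_i)\le8\theta, \]
and $e(R[2,n-1],V\sm R)\le d+2\theta-2(q-4\theta)=10\theta$. This proves~\ref{P1}.

Let $(A,B)$ be a partition of $R_i$ into nonempty sets. One part, say $B$, is not good. By~(iii), $\delta(B)>d-\theta\ge\delta(R_i)-3\theta$. Since $\delta(B)=\delta(R_i)-e(A,V\sm R_i)+e(A,B)$, we obtain
\[ e(A,B)\ge e(A,V\sm R_i)-3\theta. \]
Also $e(A,B)+e(A,V\sm R_i)=\delta(A)\ge\lambda$, so $e(A,B)\ge(\lambda-3\theta)/2\ge\lambda/3$. This proves~\ref{P2}. Finally, \ref{P3} follows from~(ii) and $\ctw(G[W])\le h$.
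\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The set $V$ has type $(k+1,0,0)$. If a nonempty set has a type of potential greater than $3(k+1)$, then $\mu>k+1$ or $\sigma>2(k+1)$. In either case there are no two positions strictly between $a$ and $b$, so the set has at most two vertices. Applying Lemma~\ref{lem:cover} recursively, we get
\[ |V|\le2\bigl(3(2\lambda)^{C_0}+4\bigr)^{4(k+1)/\theta+1}=(2\lambda)^{O(k/\lambda)}. \]
Every edge is cut by some prefix, so $G$ has at most $(k+1)|V|$ edges. Since $k+1\le(2\lambda)^{1+k/\lambda}$, the bound on the size follows.
\end{proof}

\section{Lower bound on obstruction size}\label{sec:lower}

We give a recursive construction in which each step multiplies the number of vertices by $\Omega(\sqrt\lambda)$ and adds only $O(\lambda)$ to the cutwidth. The median argument in its analysis extends the three-branch argument of Parsons~\cite{Par} for trees.

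Put $m=\lfloor\sqrt\lambda\rfloor$ and $n=2m+1$, so that $n\ge\sqrt{2\lambda}$. Arrange the vertices of $K_n$ in a cycle, and add $\lambda$ further edges between every two consecutive vertices. Call the resulting graph $S$. For $0<j<n$, every set of $j$ vertices cuts at least $2\lambda+j(n-j)$ edges of $S$, with equality when the vertices are consecutive. Define
\[ \Delta=2\lambda+2m\qquad\text{and}\qquad L=2\lambda+m(m+1). \]
Then $S$ is $\Delta$-regular and $\Delta$-edge-connected, and $\lambda\le\Delta\le L\le4\lambda$.

Fix an integer $b>L$. Let $G_0$ consist of two vertices, called \emph{partners}, joined by $b$ edges. To obtain $G_{t+1}$, take $n$ disjoint copies of $G_t$. In each copy, choose as its \emph{root} a vertex that has not served as a root before, and place $S$ on these $n$ roots. Such a vertex exists, since $G_t$ has $2n^t$ vertices and only $n+n^2+\dots+n^t$ former roots. Every $G_t$ is $\Delta$-edge-connected. Each vertex has $b$ edges to its partner and at most $\Delta<b$ other edges.

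\begin{lemma}\label{lem:construction}
We have $\ctw(G_t)=b+tL$. Every vertex of $G_t$ is the first vertex of some optimum ordering, and deleting any edge of $G_t$ lowers its cutwidth.
\end{lemma}

\begin{proof}
This is clear for $t=0$. Assume it for $G_t$, and put $w=b+tL$.

Consider any ordering of $G_{t+1}$. For each copy of $G_t$, choose a prefix that cuts at least $w$ of its edges. Sort the copies by these prefixes, and let $P$ be the prefix of the median copy. Then $P$ meets each of the $m$ earlier copies and contains none of the $m$ later ones. Let $X$ consist of the roots of the earlier copies, together with the median root if it belongs to $P$. Then $X$ cuts at least $L$ edges of $S$. Each root on which $P$ and $X$ disagree changes this number by at most $\Delta$. But it lies in a copy other than the median one that is split by $P$, and $P$ cuts at least $\Delta$ edges there. Hence $\delta(P)\ge w+L$.

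Conversely, number the copies $1,\dots,n$ along the cycle, starting anywhere, and concatenate optimum orderings of them. A prefix splits at most one copy and cuts at most $L$ edges of $S$. So the width is $w+L$, and the first vertex may be prescribed.

Now let copy $m$ end with its root, and let copy $m+2$ begin with its root. A prefix that cuts $L$ edges of $S$ contains exactly $m$ or $m+1$ roots. It therefore contains the first $m$ copies and avoids the last $m$. Given an edge $e$ in a copy, choose the numbering so that this is copy $m+1$, and order it with width less than $w$ after deleting $e$. Given an edge $e$ of $S$, choose the numbering so that it joins the root of copy $1$ to one of the last $m$ roots. In both cases, the ordering has width less than $w+L$ in $G_{t+1}-e$.
\end{proof}

\begin{lemma}\label{lem:minimal}
The graph $G_t$ is a $(b+tL-1)$-obstruction.
\end{lemma}

\begin{proof}
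Let $H$ be strongly immersed in $G_t$, with $\ctw(H)=b+tL$. By Lemma~\ref{lem:construction}, the paths of the immersion use every edge of $G_t$. At a vertex that is not a branch vertex, they would pair up all incident edges, never pairing two parallel edges. This is impossible, because more than half of these edges lead to the partner. So every vertex is a branch vertex. As the immersion is strong, every path is a single edge, and $H$ is isomorphic to $G_t$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
If $k\ge16\lambda$, write $k+1=b+tL$ with $L<b\le2L$. Then $t\ge k/(4\lambda)-2\ge k/(8\lambda)$. By Lemma~\ref{lem:minimal}, $G_t$ is a $\lambda$-edge-connected $k$-obstruction, and it has $2n^t\ge(2\lambda)^{k/(16\lambda)}$ vertices.

If $\lambda\le k<16\lambda$, take two vertices joined by $k+1$ edges. The size $k+3$ is at least $2\lambda$ when $k\ge2\lambda$, and at least $(2\lambda)^{1/8}$ when $k<2\lambda$. This suffices in both cases.
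\end{proof}

\section{Conclusions}\label{sec:conc}

We have determined the logarithm of the maximum size of a $\lambda$-edge-connected obstruction for cutwidth at most $k$, up to a constant factor, for all $1\le\lambda\le k$. The two bounds match step by step. The recursion of Section~\ref{sec:sizes} branches polynomially in $\lambda$ for every $\Omega(\lambda)$ units of potential, and the construction of Section~\ref{sec:lower} branches polynomially in $\lambda$ for every $O(\lambda)$ units of cutwidth.

Our argument does not determine the constant in the exponent, and the value of $C$ that it gives is large. In particular, we do not know whether $f(k,1)=3^{k+o(k)}$, which would match the examples of~\cite{GR}.

A second question concerns ordinary immersions. The graphs of Section~\ref{sec:lower} are minimal under strong immersion, but we do not claim that they remain minimal when paths may pass through branch vertices. We leave open whether the factor $\log(2\lambda)$ in the exponent is needed for that smaller family of obstructions.

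\end{document}
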